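\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\api}{\frac{\alpha}{\pi}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\LARGE\bf All-Order Predictions for $\bar\nu\nu\gamma$ Production\\[2mm]
by $W$ Exchange at High Energies}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider $e^+e^-\to\bar\nu_e\nu_e(n\gamma)$ for $s\gg M_W^2$, where
$t$-channel $W$ exchange dominates. Existing predictions treat the radiative
effects specific to this exchange at fixed order. We sum them, real and
virtual, to all orders in $\eta=(\alpha/\pi)\ln(s/M_W^2)$ at
leading-logarithmic accuracy. The dependence on $M_W$, $M_Z$ and all
transverse momenta is kept. Starting from the known multi-Regge amplitudes,
we show that the photonic corrections have a hidden rotation symmetry. After
a M\"obius transformation of the transverse momenta, any number of hard
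photons are emitted independently, and the infrared form factor no longer
depends on the momentum transfers. The photonic evolution equation is solved
exactly. It multiplies the total cross-section and the whole single-photon
spectrum by $(s/M_W^2)^{-\alpha/\pi}$. Virtual $Z$ exchange is included
exactly as an event weight between zero and one, and also in an explicit
formula with a proved error bound. The resulting two-loop term, which is
absent from the complete one-loop predictions, is $1.5\%$ at 3~TeV for
photons of small transverse momentum.
\end{abstract}

\section{Introduction}

The LEP2 experiments asked for predictions of single-photon observables with
a precision of $0.5\%$~\cite{Kobel}. Future lepton colliders will need at
least as much, because these events are the irreducible background to
searches for invisible particles. At TeV energies the main contribution is
\begin{equation}
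e^-(p_a)+e^+(p_b)\to\nu_e(p_c)+\bar\nu_e(p_d)+\gamma(k_1)+\dots+\gamma(k_n),
\label{process}
\end{equation}
with a $W$ boson exchanged in the $t$-channel.

Bardin, Jadach, Riemann and W\c{a}s~\cite{BJRW} included this process in the
coherent exclusive exponentiation (CEEX) of ref.~\cite{CEEX}. They
exponentiate the radiation that $W$ exchange shares with an $s$-channel
process, using one auxiliary transfer $t_0$ per event. The rest is added at
fixed order, exactly for one and two real photons (see also ref.~\cite{Was})
and approximately for the loop corrections to real emission. The last
approximation dominates their error estimate of $1.3\%$, and the need to
improve it was noted again in ref.~\cite{AJ}. The complete one-loop
correction to $\bar\nu\nu\gamma$ production has been
calculated~\cite{GRACE}, and corrections of this order can now be matched
automatically to soft-photon exponentiation~\cite{PK}. Electroweak
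logarithms are also available at two loops in the Sudakov regime~\cite{LM},
but that regime does not cover processes dominated by $t$-channel
diagrams~\cite{Dittmaier}.

In this paper we exponentiate the effects specific to $W$ exchange. With
$M\equiv M_W$, let
\begin{equation}
Y=\ln\frac{s}{M^2},\qquad \eta=\api\,Y .
\end{equation}
By leading-logarithmic (LL) accuracy we mean that all terms $\eta^r$
relative to the lowest order of an observable are included, at leading power
in $M^2/s$ and at fixed masses and transverse momenta. The photons are not
assumed to be soft with respect to $M$. As in ref.~\cite{BJRW}, the final
state consists of two neutrinos and photons.

The corrections fall into two groups: (i) real and virtual photons, and
(ii) virtual $Z$ bosons. Our input for both is the multi-Regge form of the
electroweak amplitudes~\cite{FKL,BLP}, which we quote. What is new, to our
knowledge, is the symmetry of group (i), its exact solution, and the
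resulting photon distributions at two loops and beyond.

In section 2 we describe the Born process and its form factor at high
energy. In section 3 we state the exponentiation formula, derive it, and sum
over the unobserved photons. In section 4 we evaluate the size of the new
terms. Section 5 summarizes the results and their limits.

\section{The effective Born process at high energy}

We write transverse vectors as complex numbers, $q=q_x+iq_y$, and put
$D=M^2+|q|^2$ and $D'=M^2+|q'|^2$. At leading power, $s$-channel $Z$
exchange drops out and $t=-|q|^2$. The unpolarized Born cross-section of
ref.~\cite{BJRW} becomes
\begin{equation}
d\sigma_B=\sigma_0\,d\mu(q),\qquad
\sigma_0=\frac{G_\mu^2M^2}{2\pi},\qquad
d\mu(q)=\frac{M^2\,d^2q}{\pi D^2}.
\label{born}
\end{equation}
Under the stereographic projection $|q|=M\tan(\theta/2)$, the measure $d\mu$
is the uniform probability measure on a sphere. In particular
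$\rho=|q|^2/D$ is uniform on $[0,1]$. We write $\av f=\int d\mu\,f$.

For two transfers $q$ and $q'$ we define
\begin{equation}
x=\frac{M^2|q-q'|^2}{DD'},\qquad
w=\frac{M(q'-q)}{M^2+\bar qq'} .
\label{xw}
\end{equation}
Here $x=\sin^2(\Theta/2)$, where $\Theta$ is the angle between the two
points on the sphere. The map $q'\mapsto Mw$ is a rotation that takes $q$ to
the origin. We have
\begin{equation}
|M^2+\bar qq'|^2+M^2|q-q'|^2=DD',\qquad
\frac{\partial w}{\partial q'}=\frac{MD}{(M^2+\bar qq')^2}.
\label{ident}
\end{equation}
It follows that, for every $q$ and with $\phi=\arg w$,
\begin{equation}
|w|^2=\frac{x}{1-x},\qquad
d\mu(q')=\frac{d^2w}{\pi(1+|w|^2)^2}=dx\,\frac{d\phi}{2\pi}.
\label{jac}
\end{equation}

\subsection{The Regge form factor}

At LL accuracy the virtual corrections multiply the Born amplitude by
$e^{\omega(q)Y}$. The $W$ trajectory is given in eqs.~(36) and (43) of
ref.~\cite{BLP} and was confirmed in ref.~\cite{GHS}. In our notation it is
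\begin{equation}
2\omega(q)=-\api\,\bigl[v_\lambda(q)+\kappa\,v_{M_Z}(q)\bigr],\qquad
v_m(q)=\int\frac{d^2q'}{\pi}\,\frac{D}{D'\,(|q-q'|^2+m^2)} .
\label{traj}
\end{equation}
Here $\lambda$ is a photon mass, $c_W=M/M_Z$, and
$\kappa=c_W^2/(1-c_W^2)$. One Feynman parameter gives
\begin{equation}
v_m=\frac{D}{Mm}\int_0^\infty\frac{dr}{r^2+2r\cosh\xi+1}
   =\frac{D}{Mm}\,\frac{\xi}{\sinh\xi},\qquad
\cosh\xi=\frac{D+m^2}{2Mm}.
\label{bubble}
\end{equation}
For $\lambda\to0$ this is $v_\lambda=\ln[D^2/(\lambda^2M^2)]$. For the $Z$
part we write
\begin{equation}
v(q)\equiv v_{M_Z}(q)=\frac{\xi\,(2\cosh\xi-1/c_W)}{\sinh\xi}>0,\qquad
\xi\ge\xi_0=\ln\frac1{c_W}.
\label{v}
\end{equation}

\subsection{Two tests for external leptons}

Ref.~\cite{BLP} considers external bosons. The trajectory is a property of
the exchange, and this can be checked for leptons at one loop. A neutral
boson can join the two lepton lines in four ways. The two direct boxes and
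the two crossed boxes have opposite coefficients of $\ln s$, so the
couplings combine into $(g_e-g_\nu)^2$. This equals $e^2$ for the photon and
$\kappa e^2$ for the $Z$, as in eq.~(\ref{traj}).

The infrared-divergent part {\tt QED\_CC} of the one-loop form factor in
ref.~\cite{BJRW} provides a second test. At fixed $t$,
\begin{equation}
s\frac{\partial}{\partial s}\,\mbox{\tt QED\_CC}
=\frac{\alpha}{2\pi}\Bigl[-\ln\frac{m_e^2}{\lambda^2}-\ln\frac{s}{m_e^2}
 +\ln\frac{s}{|t|}\Bigr]
=-\frac{\alpha}{2\pi}\ln\frac{|t|}{\lambda^2}.
\end{equation}
Both $m_e$ and $s$ cancel, and the dependence on $\lambda$ is that of
$\omega$.

\section{Exponentiation of the radiation from $W$ exchange}

The exponentiation of Yennie, Frautschi and Suura (YFS)~\cite{YFS} rests on
the independence of soft emissions. A photon with transverse momentum of
order $M$ changes the $W$ propagator seen by all the others, so this
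independence is lost. We shall restore it by a change of variables.

Several of the tools come from earlier work. Combining unresolved emissions
with the Regge trajectory is the basis of Monte Carlo solutions of the BFKL
equation~\cite{BFKLMC}. The projection of momentum space on a sphere goes
back to Fock and was used by Cutkosky~\cite{Fock}; its relation to dual
conformal symmetry is explained in ref.~\cite{CHH}. For massless gluons, a
dual conformal symmetry of the BFKL kernel~\cite{GGS} and $SO(3)$-symmetric
solutions in impact-parameter space~\cite{Gubser} are known. The spectrum of
the full electroweak kernel, which includes heavy boson emission, was
studied in ref.~\cite{BLS}.

Let us state the input. Order the photons in rapidity,
\[
Y/2=y_0>y_1>\dots>y_n>y_{n+1}=-Y/2 .
\]
Let $k_i$ denote their transverse momenta, and put $q_0=-p_{cT}$,
$q_i=q_{i-1}-k_i$ and $D_i=M^2+|q_i|^2$. By charge conservation every
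exchange in the chain is charged. Up to a phase, the LL amplitude for
$e^-_Le^+_R$ is then~\cite{FKL,BLP}
\begin{align}
{\cal M}_n&=\frac{g^2s}{D_0}\,
\prod_{i=1}^n\frac{e\,C_i\cdot\epsilon_i^*}{D_i}\;
\prod_{i=0}^n e^{\omega(q_i)(y_i-y_{i+1})},
\label{mrk}\\
C_i^\mu&=D_i\frac{p_b^\mu}{k_ip_b}-D_{i-1}\frac{p_a^\mu}{k_ip_a}
-(q_{i-1}+q_i)_\perp^\mu
+\frac{(k_ip_b)\,p_a^\mu-(k_ip_a)\,p_b^\mu}{p_ap_b};
\label{vertex}
\end{align}
see eqs.~(27), (31) and (64) of ref.~\cite{BLP}. Products such as $k_ip_a$
are four-dimensional. The first two terms of $C_i$ come from the lepton
lines and the others from the $WW\gamma$ vertex. The scale of each logarithm
is free at LL accuracy. As in ref.~\cite{BFKLMC} we use rapidity
differences, which makes the infrared cancellation exact.

\subsection{The master formula}

Let $F$ be an observable that is insensitive to photons of vanishing
transverse momentum. Our main result is that its LL cross-section is
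\begin{equation}
\boxed{\;
\sigma[F]=\sigma_0\,e^{-\eta}\lim_{\delta\to0}\sum_{n=0}^\infty
\frac{e^{-N}}{n!}\int d\mu(q_0)\prod_{i=1}^n
\Bigl[\api\,dy_i\,\frac{1-x_i}{x_i}\,dx_i\,\frac{d\phi_i}{2\pi}\Bigr]
\,{\cal W}\,F .\;}
\label{master}
\end{equation}
The ranges are $|y_i|<Y/2$, $\delta<x_i<1$ and $0\le\phi_i<2\pi$, and
\begin{equation}
N=\eta\int_\delta^1\frac{1-x}{x}\,dx
 =\eta\Bigl(\ln\frac1\delta-1+\delta\Bigr).
\end{equation}
After the photons are relabelled in order of decreasing rapidity, their
momenta follow from
\begin{equation}
w_i=\sqrt{\frac{x_i}{1-x_i}}\;e^{i\phi_i},\qquad
q_i=M\,\frac{q_{i-1}+Mw_i}{M-\bar q_{i-1}w_i},\qquad
k_i=q_{i-1}-q_i .
\label{recursion}
\end{equation}
The virtual $Z$ corrections of all orders are contained in
\begin{equation}
{\cal W}=\exp\Bigl[-\kappa\,\api\sum_{i=0}^n v(q_i)\,(y_i-y_{i+1})\Bigr],
\qquad 0<{\cal W}\le1 .
\label{weight}
\end{equation}

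Apart from $\sigma_0e^{-\eta}$ and ${\cal W}$, eq.~(\ref{master}) is a
normalized Poisson distribution. Each photon rotates the transfer on the
sphere through an independent angle, in a uniformly distributed direction.
Every $W$ propagator carries its own transfer, so no auxiliary $t_0$ is
needed. The next two subsections derive the formula.

\subsection{Real photons}

Choose the gauge $\epsilon\cdot p_b=0$, in which
$\epsilon^\mu=\epsilon_\perp^\mu
+p_b^\mu\,(\boldsymbol\epsilon\cdot\mathbf k)/(kp_b)$. Consider one vertex,
with $q=q_{i-1}$ and $q'=q_i=q-k$. Using $|k|^2=2(kp_a)(kp_b)/(p_ap_b)$ in
eq.~(\ref{vertex}) we get
\begin{equation}
C\cdot\epsilon^*=2\,\boldsymbol\epsilon^*\cdot
\Bigl(\mathbf q-\mathbf k\,\frac{D}{|k|^2}\Bigr).
\end{equation}
As a complex number, the vector in brackets is
\begin{equation}
q-\frac{M^2+q\bar q}{\bar q-\bar q'}
=\frac{M^2+q\bar q'}{\bar q'-\bar q}=\frac{M}{\bar w}.
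\end{equation}
For the two helicities, $\boldsymbol\epsilon^*=(1,\pm i)/\sqrt2$, we
therefore have
\begin{equation}
C\cdot\epsilon^*=\frac{\sqrt2\,M}{\bar w}\qquad\mbox{and}\qquad
C\cdot\epsilon^*=\frac{\sqrt2\,M}{w}.
\label{helicity}
\end{equation}
The hard-photon vertex has the form of the soft factor $1/\bar k$ or $1/k$,
with $k$ replaced by $w$.

Each photon brings the phase-space factor $dy\,d^2q'/[2(2\pi)^3]$. After the
helicity sum, and by eq.~(\ref{jac}), it multiplies the cross-section by
\begin{equation}
\frac{dy\,d^2q'}{2(2\pi)^3}\,\frac{4e^2M^2}{|w|^2D'^2}
=\api\,dy\,\frac{d\mu(q')}{|w|^2}
=\api\,dy\,\frac{1-x}{x}\,dx\,\frac{d\phi}{2\pi}.
\label{real}
\end{equation}
The last form does not depend on $q$. We can thus change variables from
$q_i$ to $(x_i,\phi_i)$ for one photon after another. The inverse of this
change is eq.~(\ref{recursion}). The remaining propagator $1/D_0$ gives the
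Born measure (\ref{born}).

\subsection{Virtual and unresolved photons}

Put $x_\lambda=M^2(|q-q'|^2+\lambda^2)/(DD')$. With a photon mass, the
factor $1/x-1$ in eq.~(\ref{real}) becomes $1/x_\lambda-1$, up to terms of
order $\lambda^2/M^2$ (eq.~(34) of ref.~\cite{BLP}). The photonic part of
eq.~(\ref{traj}) can be written as
\begin{equation}
v_\lambda(q)=\int\frac{d\mu(q')}{x_\lambda}.
\end{equation}

Call a photon unresolved if $x<\delta$. Such photons displace the transfer
isotropically, and the mean value of $x$ for their combined recoil is at
most $\eta\delta$. For $\delta\to0$ they can therefore be summed at fixed
$q_i$ in each rapidity interval. The sum is an exponential. Together with
the virtual photons, its exponent per unit rapidity is
\begin{equation}
\api\Bigl[\int_{x<\delta}d\mu(q')\Bigl(\frac1{x_\lambda}-1\Bigr)
-\int\frac{d\mu(q')}{x_\lambda}\Bigr]
\;\xrightarrow{\lambda\to0}\;\api\,(\ln\delta-\delta).
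\end{equation}
This is again independent of $q$. The rapidity intervals add up to $Y$, so
the photonic form factor is the same for every event:
\begin{equation}
e^{\eta(\ln\delta-\delta)}=e^{-\eta}\,e^{-N}.
\end{equation}
The $Z$ part of the trajectories gives ${\cal W}$. Replacing the ordered
rapidity integrals by unordered ones gives $1/n!$. This completes the
derivation of eq.~(\ref{master}).

\subsection{Summation over unobserved photons}

Regard $\tau=(\alpha/\pi)(Y/2-y)\in[0,\eta]$ as a time. The transfer
$q_\tau$ is a random walk on the sphere, with transition operator
$e^{-\tau L}$, where
\begin{equation}
(Lf)(q)=\lim_{\delta\to0}\int_{x>\delta} d\mu(q')\,\frac{1-x}{x}\,
\bigl[f(q)-f(q')\bigr].
\label{L}
\end{equation}
The kernel is symmetric, so the walk is reversible and the Born distribution
$d\mu$ is stationary. Since $L$ commutes with rotations, its eigenfunctions
are the spherical harmonics. We obtain its eigenvalues by applying it to the
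Legendre polynomial $P_\ell$ and evaluating at the pole.

We need one integral. Insert
$P_\ell(1-2x)=(1/\ell!)(d/dx)^\ell[x^\ell(1-x)^\ell]$ and integrate by parts
$\ell$ times. For $a>0$ the boundary terms vanish, and
\begin{equation}
\int_0^1dx\;a\,x^{a-1}P_\ell(1-2x)=\prod_{j=1}^\ell\frac{j-a}{j+a}.
\label{mellin}
\end{equation}
The term linear in $a$ gives $\int_0^1dx\,[1-P_\ell(1-2x)]/x=2H_\ell$, where
$H_\ell=\sum_{j\le\ell}1/j$. These harmonic numbers are classical for a
kernel of this type~\cite{Tuck}. The eigenvalues of $L$ are thus
\begin{equation}
L_\ell=\int_0^1dx\,\frac{1-x}{x}\,[1-P_\ell(1-2x)]
      =2H_\ell-1+\delta_{\ell0}.
\label{spectrum}
\end{equation}
The photonic Green function, that is the kernel of $e^{-\tau(1+L)}$ with
respect to $d\mu$, is to all orders
\begin{equation}
G_\tau(x)=e^{-\tau}+\sum_{\ell\ge1}(2\ell+1)\,e^{-2\tau H_\ell}P_\ell(1-2x),
\label{green}
\end{equation}
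understood as an operator on $L^2(d\mu)$.

There is a simple approximation to it, analogous to the YFS radiator:
\begin{equation}
\tilde G_\tau(x)=\tau\,x^{\tau-1}-1+e^{-\tau},\qquad
\|G_\tau-\tilde G_\tau\|\le\frac{2\zeta(3)}{3}\,\frac{\tau^3}{1-\tau^2}
\quad(0<\tau<1).
\label{radiator}
\end{equation}
To prove the bound we compare eigenvalues. They agree for $\ell=0$. For
$\ell\ge1$, eq.~(\ref{mellin}) shows that the eigenvalue of $\tilde G_\tau$
is $e^{-2\tau H_\ell-\Delta_\ell}$, where
\[
0\le\Delta_\ell=2\sum_{j\le\ell}\sum_{r\ge1}\frac{(\tau/j)^{2r+1}}{2r+1}
\le\frac{2\zeta(3)}{3}\,\frac{\tau^3}{1-\tau^2}.
\]
The two eigenvalues differ by at most $\Delta_\ell$, which proves
eq.~(\ref{radiator}).

\subsection{Observables with tagged photons}

With the factors $e^{-\eta}$ and ${\cal W}$ included, the evolution between
two tagged photons is given by the symmetric operator
\begin{equation}
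U_\tau=e^{-\tau(1+L+\kappa v)} .
\end{equation}
Indeed, expanding $U_\tau$ in the term of eq.~(\ref{L}) that contains
$f(q')$ reproduces the sum in eq.~(\ref{master}). Tag $m$ photons and sum
over all others. Let $\eta_1,\dots,\eta_{m+1}$ be the lengths of the
intervals into which they divide $[0,\eta]$. Let $K_j$ be the operator with
kernel $(1-x)/x$, restricted to the accepted values of $k_j=q-q'$. Then
\begin{equation}
\frac{d\sigma_m}{dy_1\cdots dy_m}=\sigma_0\Bigl(\api\Bigr)^m
\bigl\langle U_{\eta_1}K_1U_{\eta_2}\cdots K_mU_{\eta_{m+1}}1\bigr\rangle .
\label{tagged}
\end{equation}
In terms of $\psi_\tau=U_\tau1$, the total cross-section is
$\sigma=\sigma_0\av{\psi_\eta}$. The inclusive single-photon spectrum is
\begin{equation}
\frac{d\sigma_1}{dy\,d^2k}=\frac{\sigma_0\,\alpha}{\pi^2|k|^2}
\int d\mu(q)\,\frac{|M^2+\bar qq'|^2}{D'^2}\,
\psi_{\eta_1}(q)\,\psi_{\eta_2}(q'),
\label{single}
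\end{equation}
with $q'=q-k$ and $\eta_{1,2}=(\alpha/\pi)(Y/2\mp y)$.

Consider first the photonic corrections alone, by setting $\kappa=0$. Since
$L1=0$, we have $\psi_\tau=e^{-\tau}$. By eq.~(\ref{ident}),
\begin{equation}
\sigma=\sigma_0\Bigl(\frac{s}{M^2}\Bigr)^{-\alpha/\pi},\qquad
\frac{d\sigma_1}{dy\,d^2k}=\sigma\,\frac{\alpha}{\pi^2}
\Bigl[\frac{b_1(k)}{|k|^2}-\frac{b_2(k)}{M^2}\Bigr],
\label{photonic}
\end{equation}
where a Feynman parameter gives
\begin{equation}
b_\nu(k)=\int\frac{d^2q}{\pi}\frac{M^{4\nu-2}}{(DD')^\nu}
=\frac{1}{2\nu-1}\;
{}_2F_1\Bigl(2\nu-1,\nu;\nu+\tfrac12;-\frac{|k|^2}{4M^2}\Bigr).
\end{equation}
Thus additional photons, real and virtual and in any number, leave the shape
of the tree-level spectrum unchanged.

They do change the correlations. Accept all photons with $|k|>k_{\min}$, and
put $\Lambda=\ln(M^2/k_{\min}^2)$. For $k_{\min}\ll M$ the integral $K1$
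equals $v_\lambda-1$ at $\lambda=k_{\min}$, that is
$K1=\Lambda-1+2\ln(D/M^2)$. The derivative of eq.~(\ref{mellin}) at $a=1$
gives
\begin{equation}
\ln\frac{D}{M^2}=-\ln(1-\rho)
=1+\sum_{\ell\ge1}\frac{2\ell+1}{\ell(\ell+1)}P_\ell(2\rho-1).
\label{logD}
\end{equation}
The two-photon rate at $\kappa=0$ is therefore
\begin{equation}
\frac{d\sigma_2}{dy_1dy_2}=\sigma\Bigl(\api\Bigr)^2
\Bigl[(\Lambda+1)^2+4\sum_{\ell\ge1}\frac{2\ell+1}{\ell^2(\ell+1)^2}\,
e^{-\api(2H_\ell-1)|y_1-y_2|}\Bigr].
\label{double}
\end{equation}
The missing transverse momentum is $p=q_n-q_0$. At $\kappa=0$ its
distribution follows by integrating $G_\eta$ with $d\mu(q_0)\,d\mu(q_n)$ at
fixed $p$. With the radiator (\ref{radiator}) this gives
\begin{equation}
\frac{d\sigma}{d^2p}\simeq\frac{\sigma_0}{\pi M^2}
\Bigl[\eta\Bigl(\frac{|p|^2}{M^2}\Bigr)^{\eta-1}b_{1+\eta}(p)
-(1-e^{-\eta})\,b_2(p)\Bigr].
\end{equation}

\subsection{Virtual $Z$ exchange at two loops and beyond}

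We now restore $\kappa$. The function $v$ breaks the rotation symmetry, but
it changes little during the walk. This allows a controlled solution.
Define
\begin{equation}
\tilde\psi_\tau(q)=\exp\Bigl\{-\tau-\kappa\tau\av v
-\kappa\sum_{\ell\ge1}(2\ell+1)\,c_\ell\,
\frac{1-e^{-\tau L_\ell}}{L_\ell}\,P_\ell(1-2\rho)\Bigr\},
\label{psit}
\end{equation}
where $c_\ell=\int_0^1d\rho\,v\,P_\ell(1-2\rho)$. We show that for all
$\tau\ge0$
\begin{equation}
\tilde\psi_\tau\le\psi_\tau\le1,\qquad
\av{\psi_\tau-\tilde\psi_\tau}\le A\,\tau^3,\qquad
A=\frac{\kappa^2}{3}\Bigl(2+\frac1{2c_W}\Bigr)^2\bigl(2\zeta(3)-1\bigr).
\label{bound}
\end{equation}

Let $E_q$ denote the average over walks that start at $q$, and put
$X=\int_0^\tau v(q_{\tau'})\,d\tau'\ge0$. By eq.~(\ref{weight}),
$\psi_\tau=e^{-\tau}E_q\,e^{-\kappa X}\le1$. Since
$E_qX=\int_0^\tau e^{-\tau'L}v\,d\tau'$, eq.~(\ref{spectrum}) gives
$\tilde\psi_\tau=e^{-\tau}e^{-\kappa E_qX}$. For $a,b\ge0$, Taylor's theorem
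gives
\[
0\le e^{-a}-e^{-b}+e^{-b}(a-b)\le\tfrac12(a-b)^2 .
\]
Take $a=\kappa X$ and $b=\kappa E_qX$, and average. The result is
\begin{equation}
0\le\psi_\tau-\tilde\psi_\tau\le\tfrac12\kappa^2\,{\rm Var}_qX .
\label{step1}
\end{equation}
The walk is stationary, and $L$ is symmetric and non-negative. Hence
\begin{align}
\av{{\rm Var}_qX}&=\int_0^\tau\!\!\int_0^\tau d\tau_1d\tau_2\,
\bigl\langle v\,\bigl(e^{-|\tau_1-\tau_2|L}-e^{-(\tau_1+\tau_2)L}\bigr)v
\bigr\rangle\nonumber\\
&\le\av{vLv}\int_0^\tau\!\!\int_0^\tau d\tau_1d\tau_2\;2\min(\tau_1,\tau_2)
=\tfrac23\,\tau^3\av{vLv}.
\label{step2}
\end{align}

It remains to bound $\av{vLv}$. We use
\begin{equation}
0\le(\xi\coth\xi)'\le\tanh\xi,\qquad
0\le-\Bigl(\frac{\xi}{\sinh\xi}\Bigr)'\le\tfrac12\tanh\xi .
\end{equation}
The first upper bound is equivalent to $\sinh\xi\le\xi\cosh\xi$. The second
is equivalent to $\xi\cosh\xi-\sinh\xi\le\sinh^3\xi/(2\cosh\xi)$. Both sides
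of this vanish at zero, and their derivatives satisfy
$\xi\sinh\xi\le\frac12(3-\tanh^2\xi)\sinh^2\xi$. Since
$D=MM_Z(2\cosh\xi-1/c_W)$, we also have $0<d\xi/d\ln D\le\coth\xi$.
Eq.~(\ref{v}) then gives
\begin{equation}
0\le\frac{dv}{d\ln D}\le2+\frac1{2c_W}.
\end{equation}
For any $f$, $\av{fLf}$ is the integral of $\frac12[f(q)-f(q')]^2$ against
the non-negative kernel $(1-x)/x$. Therefore $\av{vLv}$ is at most
$(2+1/(2c_W))^2$ times the same quantity for $f=\ln(D/M^2)$. By
eqs.~(\ref{spectrum}) and (\ref{logD}), and summation by parts, the latter
is
\begin{equation}
\sum_{\ell\ge1}\Bigl[\frac1{\ell^2}-\frac1{(\ell+1)^2}\Bigr](2H_\ell-1)
=2\zeta(3)-1 .
\end{equation}
Together with eqs.~(\ref{step1}) and (\ref{step2}), this proves
eq.~(\ref{bound}).

The bound carries over to each point of the spectrum. The integration
measure in eq.~(\ref{single}) is symmetric in $q$ and $q'$, and
\[
\frac{|M^2+\bar qq'|^2}{D'^2}\le\frac{D}{D'}\le2+\frac{|k|^2}{M^2}.
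\]
The last step uses $(|q'|+|k|)^2\le D'\,(1+|k|^2/M^2)$. Replacing both
factors $\psi$ by $\tilde\psi$ thus lowers the spectrum by at most
\begin{equation}
\frac{\sigma_0\,\alpha}{\pi^2|k|^2}\Bigl(2+\frac{|k|^2}{M^2}\Bigr)
A\,(\eta_1^3+\eta_2^3).
\label{specbound}
\end{equation}

The two-loop term can be written out. With $u=1+\kappa v$,
\begin{equation}
\psi_\tau=1-\tau u+\frac{\tau^2}{2}\Bigl\{u^2+\kappa\int_0^1d\rho'\,
[v(\rho)-v(\rho')]\Bigl(\frac1{|\rho-\rho'|}-1\Bigr)\Bigr\}+\dots
\label{twoloop}
\end{equation}
The integral is $Lv$. To see this, write
$x=\rho(1-\rho')+\rho'(1-\rho)
-2\sqrt{\rho\rho'(1-\rho)(1-\rho')}\cos\phi'$,
where $\phi'$ is the angle between $q$ and $q'$. The average of $1/x$ over
$\phi'$ is $1/|\rho-\rho'|$. This term describes how the recoil of an
unobserved photon changes the virtual $Z$ correction. It is missed if the
one-loop correction is simply exponentiated.

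\subsection{Event generation and additional corrections}

Eq.~(\ref{master}) can be read as a Monte Carlo algorithm. One draws $n$
from a Poisson distribution of mean $N$, draws $q_0$ and the $n$ triples
$(y_i,x_i,\phi_i)$ independently, and applies eq.~(\ref{recursion}). The
only variable weight is ${\cal W}$. We have not implemented this algorithm.

For single-photon observables, let $d\sigma^{(1)}$ be the complete one-loop
prediction~\cite{GRACE}, and let $d\sigma_W^{(0)}$ be the exact tree-level
$W$-exchange contribution. The new terms can be added as
\begin{equation}
d\sigma=d\sigma^{(1)}+d\sigma_W^{(0)}
\bigl[\psi_{\eta_1}(q)\psi_{\eta_2}(q')-1+\eta_1u(q)+\eta_2u(q')\bigr].
\label{match}
\end{equation}
Here $|q|^2=-(p_a-p_c)^2$ and $|q'|^2=-(p_b-p_d)^2$, and a negative $\eta_i$
is replaced by zero. The bracket is of order $\alpha^2$, so the one-loop
accuracy is kept at every energy.

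Collinear logarithms $\ln(M^2/m_e^2)$ are a separate series. They are
included in the usual way, by convolution with electron structure functions
at the scale $M$. For central photons at leading power, the momentum
fractions $z_{1,2}$ enter only through
$\eta_i\to\eta_i+(\alpha/\pi)\ln z_i$. The structure functions integrate to
one, so their effect starts at order $\alpha^2\ln(M^2/m_e^2)$, with no power
of $Y$. Extra fermion pairs, including neutrinos from a real $Z$, are
different final states and must be added separately.

\subsection{Analytical tests}

For $k\to0$, eq.~(\ref{single}) contains
$\av{\psi_{\eta_1}\psi_{\eta_2}}=\av{\psi_\eta}$. Hence
\begin{equation}
\frac{d\sigma_1}{dy\,d^2k}\to\frac{\alpha}{\pi^2|k|^2}\,\sigma
\label{soft}
\end{equation}
to all orders, with the $Z$ included. This is the YFS soft limit.

The radiator can be tested at $x=1$, where $q_0$ and $q_n$ are antipodal.
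One photon cannot connect such points, because eq.~(\ref{real}) vanishes
there. Two photons can, with $x_2=1-x_1$, so that their factors
$(1-x_i)/x_i$ multiply to one. Direct integration then gives $\eta^2/2$.
Eq.~(\ref{radiator}) gives $\eta-1+e^{-\eta}=\eta^2/2+\dots$, in agreement.

\section{Numerical size of the new corrections}

The numbers in this section are evaluations of closed formulae. We take
$\alpha=1/137.036$, $M=80.38$~GeV and $M_Z=91.19$~GeV, so that
$\kappa=3.484$ and $A<38$.

Two moments of $v$ are needed. Put $M_Z=2M\sin(\varphi/2)$. For $\av v$ we
first integrate over $q$ at fixed $q-q'$, using eq.~(\ref{bubble}) with
$m=M$. For $\av{v^2}$ we use $\xi$ as the variable. This gives
\begin{align}
\av v&=\int_0^\infty\frac{\chi\,d\chi}{\cosh\chi-\cos\varphi}
=\frac{2\,{\rm Cl}_2(\varphi)}{\sin\varphi}=2.150,\\
\av{v^2}&=2c_W\int_{\xi_0}^\infty\frac{\xi^2\,d\xi}{\sinh\xi}
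=c_W\bigl[7\zeta(3)-\xi_0^2+\dots\bigr]=7.403,
\end{align}
where ${\rm Cl}_2$ is the Clausen function. Since $\av{Lv}=0$,
eq.~(\ref{twoloop}) gives
\begin{equation}
\frac{\sigma}{\sigma_0}=1-\eta\av u+\frac{\eta^2}{2}\av{u^2}+\dots
=1-8.49\,\eta+52.9\,\eta^2+\dots
\label{series}
\end{equation}
By eq.~(\ref{soft}), the same factor multiplies the single-photon spectrum
for $|k|\ll M$. Exponentiating the integrated one-loop term would give
$36.1$ in place of $52.9$.

\begin{table}[ht]
\centering
\caption{The one- and two-loop LL terms of eq.~(\ref{series}). The last
column is the bound (\ref{specbound}) at $y=0$ and $|k|=M$, divided by the
tree-level spectrum, for which $b_1-b_2=0.665$.}
\label{tab}
\vspace{2mm}
\begin{tabular}{||c|c|c|c|c|c||}
\hline\hline
$\sqrt s$ [TeV] & $Y$ & $\eta$ & One loop & Two loops & Bound\\
\hline
0.5 & 3.66 & 0.0085 & $-7.2\%$  & $+0.38\%$ & $0.003\%$\\
1   & 5.04 & 0.0117 & $-9.9\%$  & $+0.73\%$ & $0.007\%$\\
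3   & 7.24 & 0.0168 & $-14.3\%$ & $+1.50\%$ & $0.021\%$\\
10  & 9.65 & 0.0224 & $-19.0\%$ & $+2.66\%$ & $0.049\%$\\
\hline\hline
\end{tabular}
\end{table}

Table~\ref{tab} shows that the two-loop term exceeds the $0.5\%$ target at
1~TeV and above. Most of it involves virtual $Z$ exchange. The last column
shows that eq.~(\ref{psit}) reproduces the complete LL series far more
closely than is needed.

That column is not the total theoretical error. We have not calculated the
terms $\alpha^rY^{r-1}$ with $r\ge2$. Power counting suggests that they are
a fraction of order $1/Y$ of the two-loop entries, but this is only an
estimate. For $|k|\gg M$ they contain logarithms of $|k|/M$, which would
need a separate resummation.

\section{Conclusions}

We have extended exclusive exponentiation in
$e^+e^-\to\bar\nu_e\nu_e(n\gamma)$ to the effects specific to $t$-channel
$W$ exchange, which ref.~\cite{BJRW} and later predictions include only at
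fixed order. Given the multi-Regge amplitudes of refs.~\cite{FKL,BLP},
eq.~(\ref{master}) contains all leading high-energy logarithms, for any
number of hard photons and loops. Its photonic part is invariant under
rotations of a sphere and has the exact spectrum (\ref{spectrum}). With
virtual $Z$ exchange included, eqs.~(\ref{single}) and (\ref{psit}) give the
single-photon spectrum. For a central photon with $|k|=M_W$, they differ
from the full LL sum by less than $0.05\%$ of the tree-level value up to
10~TeV.

The gain is at high energy. At 189~GeV the logarithm is only $Y=1.7$, and we
do not claim to lower the LEP2 error estimate. At TeV energies the new terms
are larger than the required precision, and eq.~(\ref{match}) adds them to a
complete one-loop calculation. A total error estimate at the per-mille level
will also require the next-to-leading logarithms.

\begin{thebibliography}{99}
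\bibitem{Kobel} M.~Kobel et al., \emph{Two-fermion production in
electron--positron collisions}, hep-ph/0007180.
\bibitem{BJRW} D.~Bardin, S.~Jadach, T.~Riemann and Z.~W\c{a}s,
Eur.\ Phys.\ J.\ C {\bf 24} (2002) 373, hep-ph/0110371.
\bibitem{CEEX} S.~Jadach, B.F.L.~Ward and Z.~W\c{a}s,
Phys.\ Rev.\ D {\bf 63} (2001) 113009.
\bibitem{Was} Z.~W\c{a}s, hep-ph/0406045.
\bibitem{AJ} R.~Aleksan and S.~Jadach, arXiv:1908.06338.
\bibitem{GRACE} F.~Boudjema et al., hep-ph/0404098.
\bibitem{PK} A.~Price and F.~Krauss, arXiv:2512.04959.
\bibitem{LM} J.M.~Lindert and L.~Mai, arXiv:2604.14320.
\bibitem{Dittmaier} S.~Dittmaier, arXiv:2604.27995.
\bibitem{FKL} V.S.~Fadin, E.A.~Kuraev and L.N.~Lipatov,
Phys.\ Lett.\ B {\bf 60} (1975) 50;
L.N.~Lipatov, Sov.\ J.\ Nucl.\ Phys.\ {\bf 23} (1976) 338;
E.A.~Kuraev, L.N.~Lipatov and V.S.~Fadin,
Sov.\ Phys.\ JETP {\bf 44} (1976) 443.
\bibitem{BLP} J.~Bartels, L.N.~Lipatov and K.~Peters,
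Nucl.\ Phys.\ B {\bf 772} (2007) 103, hep-ph/0610303.
\bibitem{GHS} M.~G\'omez Bock, M.~Hentschinski and A.~Sabio Vera,
arXiv:2010.03621.
\bibitem{YFS} D.R.~Yennie, S.C.~Frautschi and H.~Suura,
Ann.\ Phys.\ {\bf 13} (1961) 379.
\bibitem{BFKLMC} C.R.~Schmidt, Phys.\ Rev.\ Lett.\ {\bf 78} (1997) 4531,
hep-ph/9612454;
L.H.~Orr and W.J.~Stirling, Phys.\ Rev.\ D {\bf 56} (1997) 5875.
\bibitem{Fock} V.~Fock, Z.\ Phys.\ {\bf 98} (1935) 145;
R.E.~Cutkosky, Phys.\ Rev.\ {\bf 96} (1954) 1135.
\bibitem{CHH} S.~Caron-Huot and J.M.~Henn, arXiv:1408.0296.
\bibitem{GGS} C.~G\'omez, J.~Gunnesson and A.~Sabio Vera, arXiv:0908.2568.
\bibitem{Gubser} S.S.~Gubser, arXiv:1102.4040.
\bibitem{BLS} J.~Bartels, E.~Levin and M.~Siddikov,
Phys.\ Rev.\ D {\bf 94} (2016) 053012, arXiv:1608.00118.
\bibitem{Tuck} E.O.~Tuck, J.\ Fluid Mech.\ {\bf 18} (1964) 619.
\end{thebibliography}

\end{document}
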